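\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defi}[1]{\textsf{#1}}
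\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Rayleigh wave speeds on one face determine a generic anisotropic solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The speed of a Rayleigh wave on a homogeneous elastic half-space is a function of a single angle. We prove that, for a generic anisotropic solid, the restriction of this function to any arc determines all $21$ density-normalized elastic constants, up to reflection in the surface. The solid is determined among all positive stiffness tensors, and $22$ generic directions already suffice. No polarization, amplitude or bulk wave data are used. The reflection cannot be detected, and some genericity assumption is necessary. For the proof we show that the secular polynomial of a generic solid is irreducible, so that an arc determines the whole complex secular curve. The singular points of this curve define an ideal whose three lowest syzygies yield the stiffness tensor.
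\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Prelude}

The free surface of an elastic solid carries waves that decay with depth. Their speed can be measured optically, with access to only one face of a specimen, and elastic constants are routinely estimated by fitting a model to such measurements. On a homogeneous half-space these waves have no dispersion, so the measurement consists of one number for each direction along the surface.

Is that enough to determine the solid? Perturbation theory is discouraging: near an isotropic material, the speeds depend to first order on only five combinations of the $21$ elastic constants. We show that the answer is nevertheless yes for almost every solid. The measured speeds trace out part of an algebraic curve of high degree, and the elastic constants can be recovered from the complex points where that curve is singular.

\section{Introduction}

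This paper settles the uniqueness question for the recovery of a generic stiffness tensor from surface wave speeds. We establish two facts about a generic solid:
\begin{enumerate}[leftmargin=*]
\item the speeds in any infinite set of directions determine its secular polynomial;
\item the secular polynomial determines the stiffness tensor up to a reflection.
\end{enumerate}

\subsection{The model}

A \defi{stiffness tensor} is an array $c=(c_{jklm})$, with indices in $\{1,2,3\}$, such that $c_{jklm}=c_{kjlm}=c_{lmjk}$. Equivalently, it is a quadratic form $c(\eps,\eps)$ on symmetric $3\times3$ matrices. We always divide by the density. The real positive definite tensors form an open set $\cT^+\subset\R^{21}$.

The solid fills the half-space $x_3>0$, and its surface is free of traction. The displacement $u$ satisfies
\begin{equation}\label{eq:wave}
\partial_t^2u_j=\sum_{k,l,m}c_{jklm}\partial_k\partial_m u_l\quad(x_3>0),
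\qquad
\sum_{l,m}c_{j3lm}\partial_m u_l=0\quad(x_3=0).
\end{equation}
A prime on a vector denotes its first two components.

\begin{definition}
A \defi{Rayleigh wave} is a nonzero solution of \eqref{eq:wave} of the form
\begin{equation}\label{eq:mode}
u=a(x_3)\,e^{i(\eta\cdot x'-\omega t)},\qquad \eta\in\R^2\setminus\{0\},\quad \omega>0,
\end{equation}
with $a(x_3)\to0$ as $x_3\to\infty$. Its \defi{direction} is $\eta/|\eta|$, its \defi{speed} is $\omega/|\eta|$, and its \defi{slowness} is $\eta/\omega$. The set of all slownesses of Rayleigh waves is denoted $\cR(c)\subset\R^2$. If there are Rayleigh waves in the direction $\theta$, we write $v_c(\theta)$ for their least speed.
\end{definition}

Let $c^*$ be the image of $c$ under the reflection $x_3\mapsto-x_3$. Since $x\mapsto -x$ fixes every stiffness tensor, $c^*$ is also the image of $c$ under a half-turn about the normal. Hence $\cR(c^*)=-\cR(c)$. Complex conjugation and time reversal give $\cR(c)=-\cR(c)$. Thus $c$ and $c^*$ always produce the same data.

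\subsection{The inverse problem}

We ask whether $\cR(c)$, or a small part of it, determines the pair $\{c,c^*\}$.

For special materials it does not. An isotropic solid has two elastic constants and only one Rayleigh speed. Nor does linearization about such a solid help. The first variation of the speed is a combination of $1$, $\cos2\vartheta$, $\sin2\vartheta$, $\cos4\vartheta$ and $\sin4\vartheta$, where $\vartheta$ is the azimuth \cite{SD,TM}, so the linearized problem has a kernel of dimension at least $16$.

\subsection{Algebraic goals}

Every Rayleigh wave satisfies a polynomial equation
\[
F_c(\eta,\lambda)=0,\qquad \lambda=\omega^2,
\]
which goes back to Taziev \cite{Taziev}. We recall the construction of the \defi{secular polynomial} $F_c$ in \S\ref{sec:secular}. It is homogeneous of weight $60$ when $\eta_1,\eta_2$ have weight $1$ and $\lambda$ has weight $2$, and for generic $c$ it has degree $27$ in $\lambda$. Most of its roots do not correspond to Rayleigh waves and are normally discarded.

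Our first goal is to show that the physical root determines the discarded ones, that is, that $F_c$ is irreducible. Our second goal is to invert the map $c\mapsto F_c$. The polynomial is far too large to expand, so both arguments rely on its geometry. Neither uses a computer.

\subsection{Main results}

We begin with the two statements about the inverse problem.

\begin{mainthm}[Uniqueness from an arc of directions]\label{thm:A}
There is an open, dense, semialgebraic set $U\subset\cT^+$ such that every $c\in U$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item Rayleigh waves exist in every direction.
\item If $\tilde c\in\cT^+$ is any positive tensor and $\cR(c)\cap\cR(\tilde c)$ is infinite, then $\tilde c=c$ or $\tilde c=c^*$.
\end{enumerate}
In particular, the restriction of $v_c$ to any arc determines $c$ up to reflection.
\end{mainthm}

\begin{mainthm}[Finitely many measurements]\label{thm:B}
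Let $c\in U$. For all $(\theta_1,\dots,\theta_{22})\in(\mathbb S^1)^{22}$ outside a closed semialgebraic set of measure zero, the following holds. If $\tilde c\in\cT^+$ has a Rayleigh wave with direction $\theta_j$ and speed $v_c(\theta_j)$ for each $j$, then $\tilde c=c$ or $\tilde c=c^*$.
\end{mainthm}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item The set $\cT^+\setminus U$ has dimension at most $20$, hence measure zero. It contains the isotropic tensors. We make no claim about uniqueness within a particular symmetry class, such as the cubic crystals, or about stability.
\item The directions in Theorem~\ref{thm:B} may be confined to any arc. By counting dimensions, $20$ directions cannot suffice.
\item Group velocities can replace phase speeds. Along a smooth arc $\eta(\tau)$ of $\cR(c)$, the group velocity $g$ is defined by $g\cdot\eta=1$ and $g\cdot\dot\eta=0$. Then $\dot g\cdot\eta=0$, so a regular arc of group velocities determines an arc of $\cR(c)$.
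\end{enumerate}
\end{remarks}

Both theorems follow from two algebraic statements. In them the tensors may be complex, and \defi{generic} means lying in a suitable nonempty Zariski open subset of $\C^{21}$.

\begin{mainthm}[Generic irreducibility]\label{thm:C}
For generic $c$, the polynomial $F_c$ is irreducible in $\C[\eta_1,\eta_2,\lambda]$. Moreover, \eqref{eq:wave} has no nonzero solution $a_0e^{i(\eta\cdot x'+px_3-\omega t)}$ with $a_0$ constant and $\eta\neq0$.
\end{mainthm}

\begin{mainthm}[Generic reconstruction]\label{thm:D}
If $c$ and $\tilde c$ are generic and $F_{\tilde c}$ is a constant multiple of $F_c$, then $\tilde c=c$ or $\tilde c=c^*$.
\end{mainthm}

\subsection{Related results}

Surface waves on an isotropic half-space were found by Rayleigh \cite{Rayleigh}. The anisotropic theory rests on the formalism of Stroh \cite{Stroh}, and the basic existence and uniqueness theorems are due to Barnett and Lothe \cite{BL}. Kamotskii and Kiselev \cite{KK} treated existence variationally, as we do in Lemma~\ref{lem:exist}. The identities behind the secular polynomial are due to Currie \cite{Currie} and Taziev \cite{Taziev}, and were developed further by Destrade \cite{Destrade} and Ting \cite{Ting}. Nothing in \S\S\ref{sec:stroh}--\ref{sec:secular} is new apart from the presentation.

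Numerical inversion of surface wave speeds has a long history in materials science; see, for example, Chai and Wu \cite{CW}, the survey by Every \cite{Every}, and the work on polycrystals in \cite{Gasteau,Dryburgh}. These studies fit the constants of materials of known symmetry. In seismology, the azimuthal variation of surface wave speeds is usually interpreted through the first order theory of Smith and Dahlen \cite{SD}. We know of no earlier uniqueness theorem, even a local one, for the full tensor from Rayleigh wave speeds.

The mathematical literature treats other kinds of data. The Dirichlet-to-Neumann map determines piecewise constant anisotropic tensors when the interfaces have curved portions \cite{CHN,dHNZ}. Rayleigh wave spectra have been used to recover depth profiles in isotropic media \cite{dHIvdHZ}. Closest to the present work is the paper of de Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{dHILV} on bulk waves. They prove that a generic slowness surface is irreducible, and recover the stiffness tensor from it uniquely in dimension two and up to finitely many choices for generic orthorhombic and monoclinic solids. The use of irreducibility to pass from a small piece of one branch to a whole variety, which appears in \S\ref{sec:IP}, is their technique. The secular polynomial is a different object from their slowness polynomial, and we do not use their theorems.

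\subsection{Outline}

In \S\ref{sec:principles} we construct the secular polynomial and describe its geometry. In \S\ref{sec:IP} we deduce Theorems~\ref{thm:A} and~\ref{thm:B} from Theorems~\ref{thm:C} and~\ref{thm:D}. The latter are proved in \S\ref{sec:AG}.

\section{Algebro-geometric principles: six points on a conic}\label{sec:principles}

Dot products are always bilinear, and $\C^2$ is identified with the span of $e_1,e_2$ in $\C^3$. We write $x\odot y=\frac12(xy^T+yx^T)$ and $x^2=xx^T$. Let $V$ be the space of complex symmetric $3\times3$ matrices, with the pairing $\ip XY=\tr XY$, and let $V_0\subset V$ be the subspace of upper left $2\times2$ blocks.

\subsection{The Stroh matrix}\label{sec:stroh}

Every $\eps\in V$ can be written uniquely as $\eps_0+e_3\odot z$ with $\eps_0\in V_0$ and $z\in\C^3$. If $T=(c_{j3l3})$ is invertible, completing the square gives
\[
c(\eps,\eps)=c_0(\eps_0,\eps_0)+(z+L\eps_0)\cdot T(z+L\eps_0),
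\]
with a quadratic form $c_0$ on $V_0$ and a linear map $L\colon V_0\to\C^3$. Put $S=T^{-1}$. We use $(c_0,L,S)$ as coordinates, and write $\cP\simeq\C^{21}$ for the space of all such triples. The tensors with $T$ invertible form the open set $\det S\ne0$ in $\cP$.

Define $2\times2$ matrices $\Gamma=\Gamma^T$ and $A$, and a vector $\beta\in\C^2$, all depending on $\eta$, by
\[
\xi\cdot\Gamma(\eta)\xi=c_0(\eta\odot\xi,\eta\odot\xi),\qquad
L(\eta\odot\xi)=\big(A(\eta)\xi,\ \beta(\eta)\cdot\xi\big)\qquad(\xi\in\C^2).
\]
They determine $c_0$ and $L$. The only constraint on the linear function $A$ is $A(\eta)\xi=A(\xi)\eta$. A three-index tensor that is symmetric in one pair of indices and skew in another vanishes. Comparing dimensions, we get that
\begin{equation}\label{eq:Asym}
A\mapsto A+A^T\ \text{ is a bijection onto the linear maps }\C^2\to V_0 .
\end{equation}

Let $D=-i\partial_3$. Up to a common scalar factor, the mode \eqref{eq:mode} has strain $\eps$ and traction $b$ given by
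\begin{equation}\label{eq:strain}
\eps=\eta\odot a'+e_3\odot(Da+a_3\eta),\qquad b=T\big(Da+a_3\eta+L(\eta\odot a')\big).
\end{equation}
The equation of motion says that $Db\cdot y=\lambda\, a\cdot y-c(\eps,\eta\odot y)$ for all $y\in\C^3$. Hence $v=(a,b)$ satisfies $Dv=Nv$, where $N$ is the \defi{Stroh matrix}
\begin{equation}\label{eq:stroh}
N_c(\eta,\lambda)=\begin{pmatrix}N_1&S\\N_3&N_1^T\end{pmatrix},\qquad
N_1=-\begin{pmatrix}A&\eta\\\beta^T&0\end{pmatrix},\qquad
N_3=\begin{pmatrix}\lambda I-\Gamma&0\\0&\lambda\end{pmatrix}.
\end{equation}
The boundary condition says that $v(0)$ lies in $\cL=\{b=0\}\subset\C^6$.

With $\sigma=\diag(1,1,-1)$, the reflected tensor $c^*$ has data $(\Gamma,-A,\beta,\sigma S\sigma)$.

\subsection{The secular polynomial}\label{sec:secular}

Give $\C^6$ the symmetric bilinear form $[(a,b),(\hat a,\hat b)]=a\cdot\hat b+\hat a\cdot b$. Let $\cN$ be the $21$-dimensional space of self-adjoint endomorphisms. These are the block matrices as in the first formula of \eqref{eq:stroh}, with $N_1$ arbitrary and $S,N_3$ arbitrary symmetric matrices.

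For $P\in\cN$ let $K(P)\in V$ be its lower left block, and put $K_n=K(N^n)$. Thus
\[
[(a,0),N^n(\hat a,0)]=a\cdot K_n\hat a .
\]
Since $K_0=0$, the Cayley--Hamilton theorem shows that every $K_n$ lies in the span of $K_1,\dots,K_5$. Fix a volume form on $V$, and define $M(N)\in V$ and $\Phi(N)\in\C$ by
\[
\ip{M}{X}=K_1\wedge\dots\wedge K_5\wedge X\quad(X\in V),\qquad \Phi=\det M .
\]
Then $M=0$ exactly when $K_1,\dots,K_5$ are dependent. Otherwise $M$ spans their annihilator. The polynomial $\Phi$ is homogeneous of degree $45$.

The group $\GL_3$ acts on $\cN$ through conjugation by $\diag(g,g^{-T})$. It sends $N_1$, $S$ and $K_n$ to $gN_1g^{-1}$, $gSg^T$ and $g^{-T}K_ng^{-1}$. It therefore sends $M$ to $(\det g)^{-4}gMg^T$ and $\Phi$ to $(\det g)^{-10}\Phi$.

\begin{definition}
We put $M_c(\eta,\lambda)=M(N_c(\eta,\lambda))$. The \defi{secular polynomial} of $c$ is $F_c=\det M_c$.
\end{definition}

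The matrix $N_c(t\eta,t^2\lambda)$ is $t$ times the image of $N_c(\eta,\lambda)$ under $g=t^{-1/2}I$. So $K_n$ has weight $n+1$, the entries of $M_c$ have weight $20$, and $F_c$ has weight $60$. Replacing $c$ by $c^*$ conjugates $N$ by $\diag(\sigma,-\sigma)$ and changes its sign, so it replaces $K_n$ by $(-1)^{n+1}\sigma K_n\sigma$.

\begin{lemma}\label{lem:secular}
If $c\in\cT^+$ and $\eta\in\cR(c)$, then $F_c(\eta,1)=0$.
\end{lemma}

\begin{proof}
Let $v$ be a decaying solution of $Dv=Nv$ with $v(0)=(a_0,0)\neq0$. Since $N$ is real and self-adjoint, $[\bar v,N^nv]$ is independent of $x_3$, and hence zero. So the nonzero matrix $\operatorname{Re}(a_0\bar a_0^T)$, which has rank at most two, annihilates every $K_n$. It follows that $M$ is a multiple of it, possibly zero.
\end{proof}

\subsection{The six point model}\label{sec:six}

Let $b_1,\dots,b_6$ span $\C^3$ and satisfy $\sum b_j^2=0$. The map $(a,0)\mapsto(b_j\cdot a)_j$ embeds $\cL$ as an isotropic subspace of $\C^6$ with its standard form. By Witt's theorem it extends to an isometry, which identifies $\cN$ with the symmetric $6\times6$ matrices. In these coordinates $K(P)=\sum P_{jk}\,b_j\odot b_k$. In particular,
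\begin{equation}\label{eq:six}
N=\diag(p_1,\dots,p_6)\quad\text{has}\quad K_n=\sum_jp_j^n\,b_j^2 .
\end{equation}
If the $p_j$ are distinct, the $K_n$ span the same space as the $b_j^2$. Then $M$, if it is not zero, is the equation of the conic through the six points $[b_j]$ of the projective plane, and $\Phi$ vanishes when this conic is singular.

\begin{example}\label{ex:conic}
Take distinct nonzero $t_1,\dots,t_6$. Put $r_j=\prod_{k\ne j}(t_j-t_k)^{-1}$ and $b_j=\sqrt{r_j}\,(1,t_j,t_j^2)$. By Lagrange interpolation, $\sum r_jt_j^m=0$ for $0\le m\le4$, while $\sum r_j/t_j\neq0$. So $\sum b_j^2=0$. Any five of the $b_j^2$ form a basis of the Hankel matrices, whose annihilator is spanned by an invertible matrix. Thus $\Phi\neq0$ whenever the $p_j$ are distinct. For $p_j=1/t_j$, the matrix $K_1$ has rank one.
\end{example}

\subsection{The plan of the reconstruction}

Passing from $M_c$ to its determinant appears to lose information. However, $F_c$ is singular wherever $M_c$ vanishes, and for generic $c$ we show that it has no other singular points. This lets us recover from $F_c$ the ideal generated by the six entries of $M_c$. These entries are the maximal minors of the matrix with columns $K_1,\dots,K_5$, so the $K_n$ generate their syzygies. We thereby recover the $K_n$, up to a triangular substitution and an unknown linear automorphism of $V$. The special form \eqref{eq:stroh} removes this freedom.

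\section{Inverse problems proofs}\label{sec:IP}

In this section we assume Theorems~\ref{thm:C} and~\ref{thm:D}. We use the Tarski--Seidenberg theorem and the basic properties of dimension for semialgebraic sets \cite[Chapter~2]{BCR}.

\subsection{The set of Rayleigh slownesses}

We have $\eta\in\cR(c)$ exactly when $\eta\neq0$ and some nonzero vector of $\cL$ is killed by a product $\prod_{j=1}^6(N_c(\eta,1)-p_j)$ with all $\operatorname{Im}p_j>0$. This condition on $(c,\eta)$ is semialgebraic.

Fix $c\in\cT^+$ and a real $\eta\ne0$. With $\eps$ as in \eqref{eq:strain}, consider the closed positive form
\[
Q(a)=\int_0^\infty c(\eps,\bar\eps)\,dx_3,\qquad a\in H^1(\R_+;\C^3).
\]
The Rayleigh waves with wave vector $\eta$ are the eigenfunctions of the associated self-adjoint operator on $L^2$, and $\lambda$ is the eigenvalue. There are at most countably many eigenvalues. Hence the semialgebraic set $\cR(c)$ meets each ray from the origin in a finite set, and
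\begin{equation}\label{eq:dimR}
\dim\cR(c)\le1\qquad\text{for every }c\in\cT^+ .
\end{equation}

The next lemma is a weak form of the existence theorem of \cite{BL}, proved as in \cite{KK}.

\begin{lemma}\label{lem:exist}
If $c\in\cT^+$ satisfies the second assertion of Theorem~\ref{thm:C}, then Rayleigh waves exist in every direction.
\end{lemma}

\begin{proof}
Fix $\eta$. Let $\lambda_0>0$ be the minimum of $c(\zeta\odot a_0,\zeta\odot a_0)$ over real unit vectors $a_0$ and vectors $\zeta=\eta+pe_3$ with $p\in\R$. If $a(0)=0$, extension by zero and the Fourier transform give $Q(a)\ge\lambda_0\|a\|^2$. This subspace has finite codimension, so the spectrum below $\lambda_0$ consists of eigenvalues. It suffices to show that $Q_0=Q-\lambda_0\|\cdot\|^2$ takes a negative value.

A minimizing pair $(a_0,p)$ gives a solution $w=a_0e^{ipx_3}$ of the equation of motion with $\lambda=\lambda_0$. By hypothesis, its traction $b_0$ at $x_3=0$ is not zero. Let $\chi$ be a real cutoff function equal to $1$ near $0$, and put $w_R=\chi(x_3/R)w$. Then
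\[
Q_0(w_R)=R^{-1}(a_0\cdot Ta_0)\int_0^\infty(\chi')^2 .
\]
Let $h$ be smooth with compact support in $[0,\infty)$. For large $R$, integration by parts gives $Q_0(w_R,h)=-i\,b_0\cdot\overline{h(0)}$. Choose $h$ so that this equals $-1$. Then $Q_0(w_R+\delta h)=O(R^{-1})-2\delta+\delta^2Q_0(h)$, which is negative for small $\delta>0$ and large $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $G\subset\cT^+$ consist of the tensors that are generic in the sense of both Theorem~\ref{thm:C} and Theorem~\ref{thm:D}. It is open and semialgebraic, and $\dim(\cT^+\setminus G)\le20$. Part (1) holds on $G$ by Lemma~\ref{lem:exist}.

Two weighted homogeneous polynomials with infinitely many common zeros $(\eta,1)$ vanish on a common surface in $\C^3$, and so have a common factor. Suppose that $c,\tilde c\in G$ and that $\cR(c)\cap\cR(\tilde c)$ is infinite. By Lemma~\ref{lem:secular} and Theorem~\ref{thm:C}, the polynomials $F_c$ and $F_{\tilde c}$ are proportional. Theorem~\ref{thm:D} gives $\tilde c\in\{c,c^*\}$.

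To handle competitors outside $G$, consider the semialgebraic set
\[
\mathcal W=\{(c,\tilde c)\in G\times(\cT^+\setminus G):\ \cR(c)\cap\cR(\tilde c)\text{ is infinite}\}.
\]
Fix $\tilde c$. By \eqref{eq:dimR}, some nonzero polynomial $h(\eta)$ vanishes on $\cR(\tilde c)$. The even polynomial $h(\eta)h(-\eta)$ is the restriction to $\lambda=1$ of a weighted homogeneous polynomial. If $(c,\tilde c)\in\mathcal W$, then $F_c$ is one of its finitely many irreducible factors. By Theorem~\ref{thm:D}, each factor accounts for at most two tensors $c\in G$. So $\mathcal W$ has finite fibers over $\cT^+\setminus G$, and $\dim\mathcal W\le20$. Let $U$ be the complement in $G$ of the closure of the first projection of $\mathcal W$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Fix $c\in U$. Consider the tuples $(\tilde c,\theta_1,\dots,\theta_{22})$ with $\tilde c\in\cT^+\setminus\{c,c^*\}$ and $\theta_j/v_c(\theta_j)\in\cR(\tilde c)$ for all $j$. They form a semialgebraic set. By Theorem~\ref{thm:A}, its fiber over each $\tilde c$ is finite, so its dimension is at most $21$. The closure of its projection to $(\mathbb S^1)^{22}$ is the required exceptional set. \qed

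\section{The algebraic geometry of families of secular curves}\label{sec:AG}

We now prove Theorems~\ref{thm:C} and~\ref{thm:D}. We first study $\Phi$ on the whole space $\cN$, and then transfer the results to the Stroh matrices of stiffness tensors. We use repeatedly that a constructible condition holds generically on $\cP$ as soon as it holds on a nonempty Euclidean open set.

\subsection{Expansion at \texorpdfstring{$\eta=0$}{eta=0}}

Let $\fp=(\eta_1,\eta_2)\subset\C[\eta,\lambda]$. Suppose that $S$ has distinct eigenvalues $s_1,s_2,s_3$, and let $u_1,u_2,u_3$ be orthonormal eigenvectors. For $\{j,k,l\}=\{1,2,3\}$, define the linear form
\[
\ell_j(\eta)=u_k\cdot(N_1+N_1^T)u_l .
\]

\begin{lemma}\label{lem:vertex}
In the basis $u_1,u_2,u_3$ and modulo $\fp^3$, the matrix $M_c$ has zero diagonal, and its $(k,l)$ entry is a nonzero constant times $\lambda^9\ell_k\ell_l$. Consequently, for some constant $\kappa\neq0$,
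\begin{equation}\label{eq:lead}
F_c=\kappa\,\lambda^{27}(\ell_1\ell_2\ell_3)^2+\text{terms of lower degree in }\lambda .
\end{equation}
For generic $c$ the forms $\ell_1,\ell_2,\ell_3$ are pairwise linearly independent.
\end{lemma}

\begin{proof}
Put $B=N_1+N_1^T$. Modulo $\fp^2$, the matrix $N^2$ has diagonal blocks $\lambda S$ and lower left block $\lambda B$, and its upper right block has entries in $\fp$. Hence
\[
(K_1,K_3,K_5)\equiv(\lambda I,\lambda^2S,\lambda^3S^2)\bmod\fp,\qquad
(K_2,K_4)\equiv\big(\lambda B,\lambda^2(SB+BS)\big)\bmod\fp^2 .
\]
The matrices $I,S,S^2$ form a basis of the diagonal matrices. The $(k,l)$ entries of $B$ and $SB+BS$ are $\ell_j$ and $(\tr S-s_j)\ell_j$. The cross product of these two triples has $j$th component $\pm(s_k-s_l)\ell_k\ell_l$. This proves the first assertion, and \eqref{eq:lead} follows.

For the last assertion take $S$ diagonal and $\beta=0$, so that $\ell_1=-\eta_2$ and $\ell_2=-\eta_1$. By \eqref{eq:Asym} we can arrange $\ell_3=\eta_1+\eta_2$. The property persists for nearby $c$.
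\end{proof}

\subsection{The universal secular hypersurface}

Let $Z=\{\Phi=0\}\subset\cN$.

\begin{proposition}\label{prop:universal}
The polynomial $\Phi$ is irreducible. There is a closed set $\cE\subset\cN$ of codimension at least $3$, invariant under $\GL_3$ and under scalar multiplication, such that every $N\notin\cE$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $N$ has no eigenvector in $\cL$.
\item If $\Phi(N)=0$ and $M(N)\neq0$, then $d\Phi(N)\neq0$.
\item If $M(N)=0$, then the scheme $\{M=0\}$ is smooth of codimension $2$ at $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: invariant subspaces.}
Identify $N$ with the symmetric form $[\,\cdot\,,N\,\cdot\,]$. Let $W\subset\C^6$ have dimension $k$, and put $r=\dim(W\cap W^\perp)$. Then $NW\subset W$ exactly when $N$ annihilates the image of
\begin{equation}\label{eq:mult}
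W\otimes W^\perp\longrightarrow\Sym^2\C^6 .
\end{equation}
The kernel of this map is $\bigwedge^2(W\cap W^\perp)$. So preserving $W$ imposes $k(6-k)-\binom r2$ linear conditions on $N$. We say that $W$ \emph{meets} $\cL$ if $W\cap\cL\neq0$. For pairs $(W,N)$ in which $W$ meets $\cL$ and is preserved by $N$, we get the following dimensions.
\[
\begin{array}{c|cccccc}
(k,r)&(3,\le1)&(3,2)&(3,3)&(2,\le1)&(2,2)&(1,1)\\\hline
\text{choices of }W&8&\le5&\le3&6&\le4&2\\
\text{choices of }N&12&13&15&13&14&16\\
\text{total}&20&\le18&\le18&19&\le18&18
\end{array}
\]
Here is the justification of the first row. The three-planes and the two-planes meeting $\cL$ form irreducible Schubert varieties of dimensions $8$ and $6$. A three-plane with $r\ge2$ lies between an isotropic two-plane and its orthogonal complement, so these three-planes form an irreducible family of dimension at most $5+1$. The member $\{a=0\}$ does not meet $\cL$, which gives the bound $5$. Isotropic three-planes depend on three parameters. Finally, an isotropic two-plane meeting $\cL$ is given by a line $\C v\subset\cL$ and an isotropic line in $v^\perp/\C v$, hence by $2+2$ parameters.

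The families with $(k,r)=(3,\le1)$ and $(2,\le1)$ are vector bundles over irreducible varieties. Let $Z'$ and $\cB_1$ be the closures of their images in $\cN$. Both are irreducible, of dimensions at most $20$ and $19$. Let $\cE_0$ be the closure of the union of the images of the other four families. Then $\dim\cE_0\le18$, and (a) holds outside $\cE_0$.

\smallskip
\emph{Step 2: irreducibility.}
Suppose $\Phi(N)=0$. Some nonzero singular matrix annihilates all the $K_n$: take $M$ if $M\neq0$, and otherwise take a singular member of a pencil in the annihilator. Write this matrix as $a\odot\hat a$. Let $W$ and $\hat W$ be the $N$-invariant subspaces generated by $v=(a,0)$ and $\hat v=(\hat a,0)$. They are orthogonal, so one of them has dimension at most $3$. That one lies in an invariant three-plane. Hence $Z\subset Z'\cup\cE_0$.

Since $Z$ is a hypersurface, it equals $Z'$ and is irreducible. Thus $\Phi$ is the $m$th power of an irreducible polynomial for some $m$. By Lemma~\ref{lem:vertex}, $m$ divides both $27$ and $2$. So $m=1$.

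\smallskip
\emph{Step 3: proof of \textup{(b)} outside $\cE_0$.}
Keep the notation of Step 2, with $M=a\odot\hat a\neq0$. Suppose $\dim W\le2$. Then the vectors $K_na$, which are $b$-components of elements of $W$, span at most a line. So $a\odot y$ annihilates every $K_n$ for a two-dimensional space of vectors $y$, contradicting $M\neq0$. The same applies to $\hat W$. Hence both spaces have dimension $3$, and $\hat W=W^\perp$. As $N\notin\cE_0$, we have $r\le1$. In particular $a$ and $\hat a$ are independent, $M$ has rank two, and \eqref{eq:mult} is injective.

With $M$ held fixed, the differential at $N$ of $\ip{M}{K_n}=[v,N^n\hat v]$ is the image under \eqref{eq:mult} of
\[
\sum_{j+k=n-1}N^jv\otimes N^k\hat v .
\]
We have $W\otimes\hat W\simeq\C[x,y]/(m(x),\hat m(y))$ for monic cubics $m,\hat m$, and this element corresponds to $\sum_{j+k=n-1}x^jy^k$. For $1\le n\le5$ these polynomials have distinct degrees and are nonzero in the associated graded ring $\C[x,y]/(x^3,y^3)$. So the five differentials are independent.

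Differentiating the identity $\ip{M(N)}{K_n(N)}=0$ now shows that $dM$ maps onto $V/\C M$. Finally $d\Phi=\ip{\adj M}{dM}$, where $\adj M\ne0$ and $\ip{\adj M}{M}=0$. Hence $d\Phi\neq0$.

\smallskip
\emph{Step 4: the zeros of $M$.}
Let $\cB_2$ be the closure of the set of $N$ with an eigenspace of dimension at least $2$. Such an $N$ is a scalar plus a symmetric form of corank at least $2$, so $\cB_2$ is irreducible of dimension at most $19$. We claim that
\begin{equation}\label{eq:base}
\{M=0\}\subset\cE_0\cup\cB_1\cup\cB_2 .
\end{equation}

If $M(N)=0$, there is a nonconstant polynomial $q$ of degree at most $5$ such that $P=q(N)$ has $K(P)=0$. If $P$ is scalar, the minimal polynomial of $N$ has degree at most $5$, and $N\in\cB_2$.

Otherwise it suffices to find an invariant subspace of dimension at most $2$ that meets $\cL$. The matrix $P$ is block upper triangular, with diagonal blocks $P_1$ and $P_1^T$. Adding a constant to $q$, we may assume that $P_1$ is singular. The spaces $\ker P$ and $\im P\ne0$ are $N$-invariant, and $\ker P$ meets $\cL$. We are done if $\dim\ker P\le2$. If not, then $2\rank P_1\le\rank P\le3$, and there are three cases.
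\begin{itemize}[leftmargin=*]
\item If $P_1=0$, then $\im P\subset\cL$, and $\im P$ contains an eigenvector of $N$.
\item If $\rank P_1=1$ and $\rank P=2$, then $\im P$ is a two-plane meeting $\cL$.
\item If $\rank P_1=1$ and $\rank P=3$, then the three-plane $\ker P$ intersects $\cL$ in a two-plane. Any invariant two-plane in $\ker P$ therefore meets $\cL$.
\end{itemize}
This proves \eqref{eq:base}.

\smallskip
\emph{Step 5: proof of \textup{(c)}.}
We exhibit a point of $\cB_1$ and a point of $\cB_2$ at which $dM$ has rank two. Use the model \eqref{eq:six}. Suppose that $K_1,\dots,K_5$ span a space $H$ of dimension $4$, and let $K(q(N))=0$ be the relation among them. By the definition of $M$, the rank of $dM$ equals the rank of the differential of $N\mapsto K(q(N))\in V/H$. This differential is
\[
\delta\longmapsto\sum_{j,k}q[p_j,p_k]\,\delta_{jk}\,b_j\odot b_k ,
\]
where $q[p_j,p_k]$ is the divided difference, equal to $q'(p_j)$ if $p_j=p_k$.

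For $\cB_1$, take distinct $p_j$ and
\[
b_1=e_3,\quad b_2=ie_3,\quad b_3=e_1,\quad b_4=e_2,\quad b_{5},b_6=\tfrac{i}{\sqrt2}(e_1\pm e_2).
\]
The first two coordinate axes span an invariant plane with $r=0$ that meets $\cL$, so $N\in\cB_1$. Here $H=V_0\oplus\C e_3^2$. The relation has $q(p_1)=q(p_2)$ and $q(p_3)=\dots=q(p_6)$. These two values differ, since $q$ is nonconstant of degree at most $5$. So the image contains $b_1\odot b_3$ and $b_1\odot b_4$, which span $V/H$.

For $\cB_2$, take the $b_j$ of Example~\ref{ex:conic}, and let $p_1=p_2$ be the only coincidence among the $p_j$. Then $H$ is spanned by $b_3^2,\dots,b_6^2$. Up to an additive constant, $q$ is the minimal polynomial of $N$, so $q'(p_1)\neq0$. The image contains $b_1^2$, which together with $H$ spans the Hankel matrices. It also contains $b_1\odot b_2$, which is not Hankel.

Let $\cE$ be the union of $\cE_0$ and the set of points of $\cB_1\cup\cB_2$ where $\rank dM\le1$. It is closed and invariant, and $\dim\cE\le18$. By \eqref{eq:base}, at a zero of $M$ outside $\cE$ the tangent space of the scheme $\{M=0\}$ has codimension at least $2$. This scheme is defined by the maximal minors of a $6\times5$ matrix, so each of its components has codimension at most $2$. This proves (c).
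\end{proof}

\subsection{Passing to stiffness tensors}

Fix $\eta\in\C^2\setminus\{0\}$, and consider the affine subspace
\[
\cA_\eta=\{N\in\cN:\ N_1e_3=-\eta,\ \ (N_3e_3)'=0\}.
\]
Since $\xi\mapsto\eta\odot\xi$ is injective, $(c,\lambda)\mapsto N_c(\eta,\lambda)$ is a surjective affine map $\cP\times\C\to\cA_\eta$. We use the entries $\lambda,\Gamma,A,\beta,S$ of \eqref{eq:stroh} as coordinates on $\cA_\eta$. Put $Z_\eta=Z\cap\cA_\eta$ and
\[
\Xi_\eta=\{\lambda\neq0,\ \lambda(\beta+\eta)=\Gamma\eta\}\ \cup\ \{\lambda=0,\ \det\Gamma=0\}.
\]
Each of these two sets is irreducible of codimension $2$ in $\cA_\eta$.

\begin{lemma}\label{lem:slice}
Let $\pi\colon\GL_3\times\cA_\eta\to\cN$ be the action map.
\begin{enumerate}[leftmargin=*]
\item The map $\pi$ is a submersion at $(g,N)$ whenever $N\notin\Xi_\eta$.
\item The set $\Xi_\eta\cap Z_\eta$ has codimension at least $3$ in $\cA_\eta$.
\item The restriction of $\Phi$ to $\cA_\eta$ is an irreducible polynomial.
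\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must show that the map
\[
X\longmapsto\Big((XN_1-N_1X)e_3,\ \big((X^TN_3+N_3X)e_3\big)'\Big)
\]
sends the $3\times3$ matrices onto $\C^3\oplus\C^2$. The upper left block of $X$ affects only the first two of the five components, and it changes them arbitrarily. With $x=(Xe_3)'$ and $y=(X^Te_3)'$, the other three are
\[
\big(\beta\cdot x-\eta\cdot y,\ \ \lambda y+(\lambda I-\Gamma)x\big).
\]
If $\lambda\ne0$, this map is onto exactly when $\lambda\beta+(\lambda I-\Gamma)\eta\neq0$. If $\lambda=0$, it is onto exactly when $\Gamma$ is invertible.

(2) We need a point with $\Phi\neq0$ on each of the two parts of $\Xi_\eta$. For the first, take $\Gamma=0$, $\beta=-\eta$ and $A=e_1e_1^T$. Choose $S$ with distinct eigenvalues and no eigenvector orthogonal to $e_1$. Then no $\ell_j$ vanishes at $\eta$, and $\Phi\neq0$ for large $\lambda$ by \eqref{eq:lead}.

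For the second, take the matrix $N$ of Example~\ref{ex:conic} with $\rank N_3=1$, and let $0\neq x\in\ker N_3$. If $N_1x$ were a multiple of $x$, every $K_n$ would kill $x$, and $M$ would vanish. So there is $g$ with $gx=e_3$ and $gN_1x=-\eta$. Then $g\cdot N$ lies in $\cA_\eta$ and has $\lambda=0$, $\rank\Gamma=1$ and $\Phi\neq0$.

(3) The first example in (2) shows that $\Phi$ is not constant on $\cA_\eta$, so $Z_\eta$ is a hypersurface. No component of it lies in $\Xi_\eta$. By (1), every component of $\pi^{-1}(Z)=\GL_3\times Z_\eta$ dominates $Z$.

Since $\Phi$ is irreducible of degree $45$, it does not divide the nonzero polynomial $\det K_1\det K_2$. Hence $K_1$ and $K_2$ are invertible at a general $N\in Z$. Note that $x\cdot K_2x=2\,K_1x\cdot N_1x$. A point of $\pi^{-1}(N)$ is therefore specified by two choices:
\begin{itemize}[leftmargin=*]
\item a vector $x=ge_3$ with $x\cdot K_2x=0$, $x\cdot K_1x\neq0$ and $N_1x\neq0$;
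\item an isomorphism $g\colon\C^2\to(K_1x)^\perp$ taking $\eta$ to $-N_1x$.
\end{itemize}
So $\pi^{-1}(N)$ is a bundle with irreducible fibers over an open subset of an irreducible quadric cone. The general fiber over $Z$ is thus irreducible, and hence so are $\pi^{-1}(Z)$ and $Z_\eta$. Finally, $d\Phi\neq0$ at a general point of $Z$. By (1), the restriction of $\Phi$ vanishes only to first order along $Z_\eta$.
\end{proof}

\subsection{The singular points of the secular curve}

Let $I_c\subset\C[\eta,\lambda]$ be the ideal generated by the entries of $M_c$. Put
\[
\Sigma_c=\{(\eta,\lambda)\in\C^3:\ \eta\neq0,\ F_c=0,\ dF_c=0\},
\]
and let $I(\Sigma_c)$ be the ideal of polynomials vanishing on this set.

We use the Hilbert--Burch theorem \cite[Theorem~20.15]{Eisenbud} in the following form. Suppose that the maximal minors of an $(n+1)\times n$ matrix over a polynomial ring generate an ideal $I$ of height two. Then the columns freely generate the syzygies of the signed minors. The quotient by $I$ is then Cohen--Macaulay, so $I$ has no embedded primes.

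\begin{proposition}\label{prop:ideal}
For generic $c$ the following hold.
\begin{enumerate}[leftmargin=*]
\item If $\eta\neq0$, then $N_c(\eta,\lambda)$ has no eigenvector in $\cL$.
\item $I_c=\fp^2\cap I(\Sigma_c)$.
\item The module $\{X\in V\otimes\C[\eta,\lambda]:\ip{M_c}{X}=0\}$ is freely generated by $K_1,\dots,K_5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal X=\{(c,\eta,\lambda)\in\cP\times\C^3:\eta\neq0\}$, a variety of dimension $24$. Call a point of $\mathcal X$ \emph{bad} if $N_c(\eta,\lambda)$ lies in $Z\cap(\cE\cup\Xi_\eta)$. By Lemma~\ref{lem:slice}(1) and (2), the bad points have codimension at least $3$ for each fixed $\eta$. So they form a constructible set of dimension at most $21$. This set is invariant under $(\eta,\lambda)\mapsto(t\eta,t^2\lambda)$, so its projection to $\cP$ has dimension at most $20$. Let $\cP_0$ be a nonempty Zariski open set over which there are no bad points.

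A matrix with an eigenvector in $\cL$ lies in $\cE$. It also lies in $Z$, because its $K_n$ have a common kernel. This proves (1) on $\cP_0$.

Over $\cP_0$, the map $\GL_3\times\mathcal X\to\cN$ is a submersion at every point where $F=0$. By Proposition~\ref{prop:universal}, the subschemes $\{F=0,\ M\neq0\}$ and $\{M=0\}$ of $\mathcal X$ are smooth there, of codimensions $1$ and $2$. By generic smoothness \cite[Corollary~III.10.7]{Hartshorne}, their fibers over a generic $c$ are empty or smooth of the same codimensions in $\C^3$. Since $F_c\in I_c^3$, we conclude that on the open set $\eta\neq0$ the ideal $I_c$ defines a reduced scheme of dimension at most one, whose support is exactly $\Sigma_c$.

By Lemma~\ref{lem:vertex}, $I_c\subset\fp^2$. Hence $I_c$ has height two. The Hilbert--Burch theorem gives (3), and shows that $I_c$ is the intersection of $I(\Sigma_c)$ with its $\fp$-primary component. The three products $\ell_k\ell_l$ span the quadratic forms in $\eta$, and $\lambda$ is a unit at $\fp$. By Lemma~\ref{lem:vertex} and Nakayama's lemma, $I_c$ and $\fp^2$ have the same localization at $\fp$. So the $\fp$-primary component is $\fp^2$.
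\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The second assertion is Proposition~\ref{prop:ideal}(1). For the first, regard $F$ as a polynomial in $(c,\eta,\lambda)$.

By Lemma~\ref{lem:slice}(3), $F$ is irreducible in $(c,\lambda)$ for each fixed $\eta\neq0$. In any factorization of $F$, one factor therefore depends on $\eta$ alone. That factor has no zeros with $\eta\ne0$, so it is constant. Thus $F$ is irreducible, and by Gauss's lemma it is irreducible in $\Bbbk[\eta,\lambda]$, where $\Bbbk=\C(\cP)$.

The reducible polynomials of weight $60$ form a closed cone. So it suffices to show that $F$ stays irreducible over an algebraic closure $\bar\Bbbk$. Its irreducible factors over $\bar\Bbbk$ are Galois conjugate up to scalars, and so have the same weight and the same degree in $\lambda$. Their number divides $\gcd(60,27)=3$. Suppose, for a contradiction, that $F=F_1F_2F_3$.

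Lemma~\ref{lem:vertex} is valid over $\bar\Bbbk$. It shows that the coefficient of $\lambda^9$ in $F_1$ is a quadratic form dividing $(\ell_1\ell_2\ell_3)^2$. After relabeling, this form is a multiple of $\ell_1^2$ or of $\ell_2\ell_3$.

From now on let $\eta=e_1$, and let $\lambda_1\in\bar\Bbbk$ be a root of $F_1(e_1,\lambda)$. The polynomial $F(e_1,\lambda)$ is irreducible over $\Bbbk$, so its roots are simple. An automorphism of $\bar\Bbbk$ over $\Bbbk(\lambda_1)$ must therefore fix $F_1$ up to a scalar. It permutes the eigenvalues $s_j$ in the same way as the forms $\pm\ell_j$, and hence it fixes $s_1$. Thus $s_1\in\Bbbk(\lambda_1)$.

The field $\Bbbk(\lambda_1)$ is the function field of the preimage of $Z_\eta$ in $\cP\times\C$. This preimage is the product of $Z_\eta$ with an affine space. Since $s_1$ is algebraic over $\C(Z_\eta)$, it belongs to $\C(Z_\eta)$. In other words, one eigenvalue of $S$ is a rational function on $Z_\eta$.

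The matrices $g_t=\diag(1,t,1)$ preserve $\cA_\eta$ and $Z_\eta$, and send $S$ to $g_tSg_t$. Restricting $s_1$ to the orbit of a general point gives a rational function $s(t)$ with $\det\big(S-s(t)\diag(1,t^{-2},1)\big)=0$. Equivalently,
\begin{equation}\label{eq:degree}
t^2\,d(s(t))=s(t)\,d_2(s(t)),
\end{equation}
where $d(s)$ is the determinant of $S-s\diag(1,0,1)$ and $d_2(s)$ is its $(2,2)$ cofactor.

The entries of $S$ are algebraically independent in $\Bbbk$, so $S$ is general at a general point of $Z_\eta$. For general $S$, the monic cubic $s\,d_2(s)$ is coprime to $d(s)$, which has degree at most two. For example,
\[
S=\begin{pmatrix}1&1&0\\1&0&1\\0&1&2\end{pmatrix}
\quad\text{gives}\quad d=2s-3,\qquad d_2=(s-1)(s-2).
\]
Thus \eqref{eq:degree} writes the map $t\mapsto t^2$ as the composition of $s(t)$ with a rational map of degree three. This is impossible.
\end{proof}

\subsection{Generic reconstruction of the stiffness tensor}

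Write an element of $V$ as a triple $(X,y,z)$, where $X\in V_0$ is the upper left block, $y\in\C^2$ consists of the entries $(1,3)$ and $(2,3)$, and $z$ is the entry $(3,3)$. Put
\[
\psi=\Gamma\eta,\qquad f=\eta\cdot\Gamma\eta,\qquad H=\Gamma A+A^T\Gamma .
\]
Since $f=c_0(\eta\odot\eta,\eta\odot\eta)$, we have $\psi=\frac14\nabla f$. Block multiplication gives
\begin{equation}\label{eq:K23}
K_1=N_3,\qquad K_2=K_1N_1+N_1^TK_1,\qquad K_3=K_1N_1^2+N_1^TK_2+K_1SK_1 .
\end{equation}
Substituting \eqref{eq:stroh}, we find
\begin{equation}\label{eq:triples}
\begin{aligned}
K_1&=(\lambda I-\Gamma,\ 0,\ \lambda),\\
K_2&=\big(H-\lambda(A+A^T),\ \psi-\lambda(\eta+\beta),\ 0\big),\\
K_3|_{\lambda=0}&=(\ast,\ -H\eta,\ -f).
\end{aligned}
\end{equation}

We need three more genericity conditions on $c$.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item The values of $\Gamma$ span $V_0$, and the cubics $\psi_1,\psi_2$ are coprime.
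\item The values of the Hessian matrix of $f$ span $V_0$.
\end{enumerate}
Let $\eta^\perp=(-\eta_2,\eta_1)$. Under (G1) there is a unique linear map $\Lambda\colon V_0\to V_0$ with $\Lambda\Gamma(\eta)=\eta^\perp\odot\eta^\perp$ for all $\eta$. There is also a nonzero linear functional $\mu$ on binary quartics, unique up to a scalar, that kills the four independent quartics $\eta_j\psi_k$. We apply $\mu$ to vectors componentwise.
\begin{enumerate}[label=(G\arabic*),leftmargin=*,start=3]
\item The vectors $\mu(H\eta)$ and $\mu((\Lambda H)\eta)$ in $\C^2$ are independent.
\end{enumerate}

\begin{example}\label{ex:G}
Condition (G2) holds for $f=\eta_1^4+\eta_1^2\eta_2^2+\eta_2^4$. For the other two, take $c_0(\eps,\eps)=\eps_{11}^2+\eps_{22}^2-8\det\eps$ and
\[
\Gamma=\begin{pmatrix}\eta_1^2+2\eta_2^2&-2\eta_1\eta_2\\-2\eta_1\eta_2&2\eta_1^2+\eta_2^2\end{pmatrix},\qquad
A=\begin{pmatrix}\eta_1&0\\\eta_1&0\end{pmatrix}.
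\]
Then $\psi=(\eta_1^3,\eta_2^3)$, condition (G1) holds, and $\mu$ is the coefficient of $\eta_1^2\eta_2^2$. We have
\[
(\Lambda X)_{11}=\tfrac13(2X_{11}-X_{22}),\qquad(\Lambda X)_{12}=\tfrac12X_{12},\qquad(\Lambda X)_{22}=\tfrac13(2X_{22}-X_{11}),
\]
and
\[
H_{11}=2\eta_1^3-4\eta_1^2\eta_2+4\eta_1\eta_2^2,\qquad
H_{12}=2\eta_1^3-2\eta_1^2\eta_2+\eta_1\eta_2^2,\qquad H_{22}=0 .
\]
Hence $\mu(H\eta)=(2,1)$ and $\mu((\Lambda H)\eta)=(\frac53,\frac{11}6)$, which are independent. The conditions are open, so a generic $c$ satisfies all three.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $c$ and $\tilde c$ satisfy Proposition~\ref{prop:ideal} and (G1)--(G3), and suppose that $F_c$ and $F_{\tilde c}$ are proportional. Objects attached to $\tilde c$ carry a tilde.

\smallskip
\emph{Step 1: comparing syzygies.}
We have $\Sigma_c=\Sigma_{\tilde c}$, and therefore $I_c=I_{\tilde c}$. There are no syzygies with constant coefficients, so $X\mapsto\ip{M_c}{X}$ is an isomorphism from $V$ onto the weight $20$ part of this ideal. The same holds for $\tilde c$. Hence there is $\phi\in\GL(V)$ with $\ip{M_{\tilde c}}{\phi X}=\ip{M_c}{X}$ for all $X$.

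Each $\phi^{-1}\tilde K_n$ is then a syzygy of $M_c$ of weight $n+1$. By Proposition~\ref{prop:ideal}(3), after rescaling $\phi$ we have
\begin{align}
\tilde K_1&=\phi(K_1),\label{eq:s1}\\
\tilde K_2&=\phi(\kappa K_2+\ell K_1),\label{eq:s2}\\
\tilde K_3&=\phi(\kappa_3K_3+mK_2+qK_1).\label{eq:s3}
\end{align}
Here $\kappa,\kappa_3$ are constants, $\ell,m$ are linear forms in $\eta$, and $q$ has weight $2$. Also $\kappa\neq0$, since $M_{\tilde c}\ne0$. We compare the components of these equations using \eqref{eq:triples}.

\smallskip
\emph{Step 2: the first syzygy.}
Equation \eqref{eq:s1} says that $\phi$ fixes the $3\times3$ identity matrix and takes $\Gamma$ to $\tilde\Gamma$. By (G1), $\phi$ restricts to an automorphism $\phi_0$ of $V_0$. So it has the form
\[
\phi(X,y,z)=(\phi_0X+\Theta y+zX_0,\ Ey,\ z+w\cdot y),
\]
with $\Theta\colon\C^2\to V_0$ linear, $E\in\GL_2$, $w\in\C^2$ and $X_0=I-\phi_0I$.

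\smallskip
\emph{Step 3: the second syzygy.}
The last component of \eqref{eq:s2} is
\[
0=\kappa\,w\cdot\big(\psi-\lambda(\eta+\beta)\big)+\lambda\ell .
\]
Setting $\lambda=0$ gives $w=0$, and then $\ell=0$. The middle component gives
\begin{equation}\label{eq:middle}
\tilde\psi=\kappa E\psi,\qquad \eta+\tilde\beta=\kappa E(\eta+\beta).
\end{equation}
Both $\psi$ and $\tilde\psi$ are gradients, so the product of $E$ with the Hessian of $f$ is symmetric. By (G2), $EX$ is symmetric for every $X\in V_0$. This forces $E=eI$ for a scalar $e\neq0$.

Put $s=\kappa e$, so that $\tilde f=sf$. The quadratic form $\tilde c_0-sc_0$ vanishes on matrices of rank one, and so is a multiple of the determinant. Hence $\tilde\Gamma=s\Gamma+t\,\eta^\perp\odot\eta^\perp$ for a constant $t$, and $\phi_0=s+t\Lambda$. The first component of \eqref{eq:s2} now reads
\begin{equation}\label{eq:first}
\tilde H=\kappa(sH+t\Lambda H+\Theta\psi),\qquad
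\tilde A+\tilde A^T=\kappa\big(\phi_0(A+A^T)+\Theta(\eta+\beta)\big).
\end{equation}

\smallskip
\emph{Step 4: the third syzygy at $\lambda=0$.}
The last component of \eqref{eq:s3} gives $\kappa_3=s$. The middle component gives $\tilde H\eta=esH\eta-em\psi$. Together with \eqref{eq:first}, this yields
\[
s(\kappa-e)\,H\eta+\kappa t\,(\Lambda H)\eta=-\kappa(\Theta\psi)\eta-em\psi .
\]
The functional $\mu$ kills the right side. By (G3), $\kappa=e$ and $t=0$. What remains is
\[
\sum_{j=1}^2\psi_j\big((\Theta e_j)\eta+m\,e_j\big)=0 .
\]
Two coprime cubics satisfy no relation with linear coefficients. Writing $m=\nu\cdot\eta$, we get $\Theta e_j=-e_j\nu^T$ for $j=1,2$. Both matrices are symmetric, so $\nu=0$. Thus $m=0$ and $\Theta=0$.

Now \eqref{eq:first} and \eqref{eq:Asym} give $\tilde A=esA$ and $\tilde H=esH$. But $\tilde\Gamma=s\Gamma$, so the definition of $\tilde H$ gives $\tilde H=es^2H$. Since $H\neq0$ by (G3), we conclude that $s=1$. Therefore $e^2=1$ and
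\[
\phi(X,y,z)=(X,ey,z),\qquad\tilde\Gamma=\Gamma,\qquad\tilde A=eA,\qquad\tilde\beta=\beta,
\]
where the last equality comes from \eqref{eq:middle}.

\smallskip
\emph{Step 5: the matrix $S$.}
If $e=-1$, then $\phi$ is conjugation by $\sigma$. In this case replace $\tilde c$ by $\tilde c^*$, which changes the sign of $\tilde A$ and conjugates $\tilde K_1$ and $\tilde K_3$ by $\sigma$. In either case we now have $\tilde N_1=N_1$, $\tilde K_1=K_1$ and $\tilde K_3=K_3+qK_1$.

By \eqref{eq:K23}, $K_1(\tilde S-S)K_1=qK_1$. Since $\det K_1$ is not the zero polynomial,
\[
(\tilde S-S)K_1=qI .
\]
Applying this to $e_3$ at $\lambda=0$ shows that $q=q_0\lambda$ for a constant $q_0$. The coefficient of $\lambda$ gives $\tilde S-S=q_0I$, and the terms free of $\lambda$ give $q_0\Gamma=0$. So $q_0=0$ and $\tilde S=S$. Thus $\tilde c=c$, after at most one reflection.
\end{proof}

\end{document}
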